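\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
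\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Orb}{\mathcal{O}}

\begin{document}

\title{Cut and conjugate points on semisimple Lie groups with left-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Brigant, Lichtenfelz and Preston showed that every geodesic of a left-invariant metric on a compact semisimple Lie group has a conjugate point, and bounded the first conjugate time from both sides. We strengthen both assertions. On a simply connected compact group their lower bound holds for the cut time, and their upper bound can be lowered. More generally, on any compact homogeneous space we bound the cut time and all conjugate times by those of a normal metric, and obtain a sharp estimate for the injectivity radius. We then drop compactness: for every real semisimple group, we determine the adjoint orbits of momenta on which the conjugate time is bounded, at fixed speed, for all left-invariant metrics. For example, a momentum in $\mathfrak{sl}(N,\R)$ produces a conjugate point for every left-invariant metric if and only if it has a nonreal eigenvalue. For nilpotent momenta the answer is given by the multiplicities of the simple restricted roots.
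\end{abstract}

\maketitle

\textbf{MSC2020:} 53C30, 53C22, 22E46
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A geodesic ceases to be shortest among nearby curves at its first conjugate time $\tau$, and among all curves at its cut time $\tau_{\rm cut}\le\tau$. On a Lie group with a left-invariant metric, where geodesics describe the free motion of a generalized rigid body, neither time can usually be computed. One would like to estimate them from the inertia operator and the conserved momentum alone.

Le Brigant, Lichtenfelz and Preston \cite{LLP} did this for conjugate points on a compact semisimple group. Write the metric as $\langle\cdot,\cdot\rangle=\kappa(\cdot,\Lambda\cdot)$ with $\kappa$ a bi-invariant metric, and let $\lambda_m$ and $\lambda_M$ be the extreme eigenvalues of $\Lambda$. Their main theorem states that the geodesic with initial velocity $u_0\ne0$ has a conjugate point, and that
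\begin{equation}\label{LLPbound}
\frac{2\pi\lambda_m}{\|\ad_{\Lambda u_0}\|_{op}}\le\tau\le\frac{2\pi\lambda_M}{\|\ad_{\Lambda u_0}\|_{op}},
\end{equation}
with operator norms taken in $\kappa$. The upper bound has since been applied to quantum complexity geometry by Fang \cite{Fang}. Two problems are raised in \cite[Section 5]{LLP}. The first is to bound the injectivity radius, which \eqref{LLPbound} cannot do because a cut point may come before the first conjugate point. The second is to describe the occurrence of conjugate points algebraically on groups whose adjoint action is not bounded.

Cut times have been computed for special metrics with explicit geodesics, such as Berger metrics \cite{Sakai,PS,Pod}. On simply connected two-step nilpotent groups, Gornet and Mast \cite{GM} bounded the cut time from below by an expression resembling the left side of \eqref{LLPbound}, and Yu \cite{Yu} has estimated the conjugate and injectivity radii of general nilpotent groups. For noncompact semisimple groups, the criteria in \cite[Section 4]{LLP} concern closed geodesics, certain homogeneous geodesics, and dimension three. In this paper we address the first problem for all compact homogeneous spaces, and the second for all semisimple groups.

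\subsection{Main result}

Let $G$ be a connected real semisimple Lie group with Lie algebra $\g$ and Killing form $B$. The \emph{momentum} of the geodesic leaving the identity with velocity $u_0$ is the element $\mu\in\g$ with $\langle u_0,\cdot\rangle=B(\mu,\cdot)$. We call a nonzero adjoint orbit $\Orb\subset\g$ \emph{focusing} if, for every left-invariant metric and every $c>0$, the first conjugate time is bounded on the set of geodesics of speed $c$ with momentum in $\Orb$. By \eqref{LLPbound}, all nonzero orbits are focusing when $G$ is compact.

Let $\fa\subset\g$ be a maximal split abelian subalgebra, $\g_0$ its centralizer, and $\fc$ the center of $\g_0$. Thus $\fc=0$ if $G$ is compact, $\fc=\fa$ if $G$ is split, and $\fc$ is a Cartan subalgebra if $G$ is complex.

\begin{maintheorem*}
Let $G$ be a connected semisimple Lie group.

\textup{(A)} Suppose $G$ is compact and simply connected, and let $\lambda_M'\le\lambda_M$ be the two largest eigenvalues of $\Lambda$, counted with multiplicity. Then every nonconstant geodesic satisfies
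\[
\frac{2\pi\lambda_m}{\|\ad_{\Lambda u_0}\|_{op}}\le\tau_{\rm cut}\le\tau\le\frac{\pi(\lambda_M+\lambda_M')}{\|\ad_{\Lambda u_0}\|_{op}}.
\]

\textup{(B)} Let $G$ be arbitrary, and let $\Orb$ be the adjoint orbit of $\mu\ne0$.
\begin{enumerate}
\item If $\mu$ is not nilpotent, then $\Orb$ is focusing if and only if the semisimple part of $\mu$ is not conjugate to an element of $\fc$.
\item If $\mu$ is nilpotent, then $\Orb$ is focusing if and only if $\mu$ has zero component in every simple ideal of $\g$ that has a simple restricted root of multiplicity one.
\end{enumerate}
If $\Orb$ is not focusing, some left-invariant metric has a geodesic $\gamma\colon[0,\infty)\to G$ without conjugate points whose momentum lies in $\overline\Orb\setminus\{0\}$. This momentum can be taken to be $\mu$ itself if $\mu$ is not nilpotent, or if $\g$ is split.
\end{maintheorem*}

Part (B) is simplest for split groups and for complex groups.

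\begin{corollary*}
On a split semisimple group, the geodesic with momentum $\mu$ has a conjugate point for every left-invariant metric if and only if $\ad_\mu$ has a nonreal eigenvalue. On a complex semisimple group, the focusing orbits are exactly the nonzero nilpotent orbits.
\end{corollary*}

\subsection{Other results}

The main theorem is deduced from statements that hold more generally.
\begin{itemize}
\item If two geodesic Hamiltonians on a closed manifold Poisson commute and one is smaller than the other, then its cut time and all its conjugate times come no earlier (Theorem~\ref{commuting}).
\item On a compact homogeneous space, the cut time and each conjugate time lie between $\lambda_m$ and $\lambda_M$ times their values for the normal metric and the same initial covector. The injectivity radius is at least $\lambda_m/\sqrt{\lambda_M}$ times that of the normal metric (Corollary~\ref{homogeneous}). This factor is optimal on every simply connected compact group (Example~\ref{sharp}).
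\item On any Lie group, we give a criterion for conjugate points that requires only subexponential growth of a few Killing fields modulo an isotropic subspace (Theorem~\ref{criterion}). It contains the criterion of \cite[Theorem 3.2]{LLP}.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:background} collects background material. Part (A) is proved in Section~\ref{sec:compact} and part (B) in Section~\ref{sec:noncompact}, with one claim about root spaces deferred to the Appendix. Section~\ref{sec:outlook} says what remains open.

\begin{table}[ht!]
\begin{tabular}{r|l}
\hline
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ & the left-invariant metric and its norm\\
$(\cdot,\cdot)$ and $\|\cdot\|$ & the inner product $-B(\cdot,\theta\cdot)$ of a Cartan involution $\theta$, and its norm\\
$J_x$ and $|x|_t$ & the Killing field of $x\in\g$ along a geodesic, and its length at time $t$\\
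$\mu$ and $\omega$ & the momentum and the form $\omega(x,y)=B(\mu,[x,y])$\\
$\tau_0$ and $\tau_k$ & the cut time and the $k$th conjugate time\\
\hline
\end{tabular}
\caption{Notation.}
\end{table}

\section{Background}\label{sec:background}

\subsection{Left-invariant metrics}

We write $\tau_0=\tau_{\rm cut}$, and list the conjugate times of a geodesic with multiplicity as $\tau=\tau_1\le\tau_2\le\cdots$, with $\tau_k=\infty$ if there are fewer than $k$. By the Morse index theorem, the index of the geodesic on $[0,T]$ is the number of $k\ge1$ with $\tau_k<T$. The index form is positive definite exactly when $T<\tau$, and $\tau\in(0,\infty]$ depends continuously on the initial velocity.

Let $\gamma$ be a geodesic of a left-invariant metric on a Lie group $G$. For $x\in\g$, the field $J_x(t)=DR_{\gamma(t)}x$ is the restriction of a Killing field. It is therefore a Jacobi field, and $\langle\gamma',J_x\rangle$ is constant. Put
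\[
|x|_t=|J_x(t)|=|\Ad_{\gamma(t)^{-1}}x|,\qquad \omega(x,y)=\langle\gamma',J_{[x,y]}\rangle .
\]
A subspace of $\g$ is \emph{isotropic} if $\omega$ vanishes on it. The Killing equation gives
\begin{equation}\label{wronskian}
\langle J_x',J_y\rangle-\langle J_x,J_y'\rangle=-\omega(x,y),
\end{equation}
where primes denote covariant derivatives. By \cite[Lemma 3.1]{LLP}, the index form of a field $DR_{\gamma(t)}v(t)$ vanishing at both ends is
\begin{equation}\label{index}
I(v)=\int |v'(t)|_t^2-\omega\big(v(t),v'(t)\big)\,dt.
\end{equation}

When $G$ is semisimple and $\langle\cdot,\cdot\rangle=B(\cdot,\Lambda\cdot)$, a curve is a geodesic if and only if
\begin{equation}\label{geodesic}
\Lambda(\gamma^{-1}\gamma')=\Ad_{\gamma^{-1}}\mu
\end{equation}
for a constant $\mu\in\g$, which we call its momentum whatever the initial point. Then $\omega(x,y)=B(\mu,[x,y])$, and $\Ad_{\gamma(t)^{-1}}\mu$ is bounded because the speed is constant. Left-translating $\gamma$ replaces $\mu$ by a conjugate. In Section~\ref{sec:compact} the same formulas are used with $\kappa$ in place of $B$.

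\subsection{Semisimple Lie algebras}\label{sec:lie}

We refer to \cite{Helgason,Knapp} for the following. Let $\theta$ be a Cartan involution, with $\g=\fk\oplus\fk^\perp$, and let $\fa\subset\fk^\perp$ be maximal abelian. Such pairs $(\theta,\fa)$ are all conjugate. We have the restricted root decomposition $\g=\g_0\oplus\bigoplus_\alpha\g_\alpha$, where $\g_0=\fk_0\oplus\fa$ with $\fk_0\subset\fk$. We write $x_\alpha$ for the $\g_\alpha$-component of $x$. The \emph{multiplicity} of $\alpha$ is $\dim\g_\alpha$, and its \emph{height} is the sum of its coefficients in the simple roots. We write $\nu\le\beta$ if $\beta-\nu$ is a nonnegative combination of simple roots. The sum of the positive root spaces is $\fn$, and $G=NAK$ is the Iwasawa decomposition.

Let $h_\nu\in\fa$ be dual to $\nu$. For $x\in\g_{-\nu}$ we have $[x,\theta x]=\|x\|^2h_\nu$, and the transpose of $\ad_x$ is $-\ad_{\theta x}$. Hence
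\begin{equation}\label{bracket}
\|[x,e]\|^2=\|[\theta x,e]\|^2+(\nu,\beta)\|x\|^2\|e\|^2,\qquad x\in\g_{-\nu},\ e\in\g_\beta .
\end{equation}
If a root $\beta$ is a sum of two roots $\nu$ and $\eta$, one of them has positive inner product with $\beta$, so
\begin{equation}\label{pairing}
B\big(e,[\g_{-\nu},\g_{-\eta}]\big)\ne0\qquad\text{for every nonzero }e\in\g_\beta.
\end{equation}
In particular $2\alpha$ is not a root if $\alpha$ has multiplicity one. We also use three standard facts.

\begin{enumerate}
\item[(F1)] Nilpotent orbits are invariant under positive scalars. If $s$ is semisimple and $[s,\theta s]=0$, its centralizer $\fl$ is reductive and $\theta$-stable. Any nilpotent element of $\fl$ can then be moved into a given Iwasawa subalgebra $\fn_\fl$ by an element of $K$ that fixes $s$.
\item[(F2)] Semisimple orbits are closed \cite{BHC}. If $\mu=\mu_s+\mu_n$ is the Jordan decomposition, then $\ad_{\mu_s}$ is a polynomial in $\ad_\mu$ depending only on the characteristic polynomial. So $\mu\mapsto\mu_s$ is continuous on the closure of an orbit, and maps it into a single orbit.
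\item[(F3)] By the table of restricted roots \cite[Chapter X, Table VI]{Helgason}, noncompact simple Lie algebras fall into two classes. If some simple root has multiplicity one, the root system is reduced and all long roots have multiplicity one. Otherwise the algebra is complex, or has root system $A_r$ or $BC_r$, or is $\mathfrak{sp}(r,r)$ with root system $C_r$.
\end{enumerate}

The first class in (F3) consists of the split forms, the Hermitian algebras of tube type, $\mathfrak{so}(p,q)$ with $p>q\ge2$, and the forms with root system $F_4$. This is also the list of algebras with a positive structure in the sense of Guichard and Wienhard \cite{GW}, although we do not use their theory.

\section{Compact groups and homogeneous spaces}\label{sec:compact}

\subsection{Commuting geodesic flows}

For a Riemannian metric with Hamiltonian $\Ham(p)=\frac12|p|^2$ on $T^*M$, let $\tau_k(\Ham,p)$ denote the times $\tau_k$ of the geodesic with initial covector $p$. Note that $\tau_k(\Ham/\lambda,p)=\lambda\tau_k(\Ham,p)$. Inequality \eqref{triangle} below is a Riemannian form of the commutation of Lax--Oleinik semigroups, which is due to Barles and Tourin \cite{BT}. Variational proofs are in \cite{Zav,CL}.

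\begin{theorem}\label{commuting}
Let $\Ham_1\le\Ham$ be the Hamiltonians of two Riemannian metrics on a closed connected manifold $M$, and suppose $\{\Ham_1,\Ham\}=0$. Then $\tau_k(\Ham,p)\le\tau_k(\Ham_1,p)$ for every $p\ne0$ and every $k\ge0$.
\end{theorem}

\begin{proof}
Replacing $\Ham$ by $(1+\varepsilon)\Ham$ and letting $\varepsilon\to0$, we may assume that $\Ham_2=\Ham-\Ham_1$ is also the Hamiltonian of a Riemannian metric. Let $d,d_1,d_2$ be the three distances, $\Phi,\Phi_1,\Phi_2$ the three time-one maps, and $\pi\colon T^*M\to M$ the projection. The flows commute and preserve all three Hamiltonians, and $\Phi=\Phi_2\circ\Phi_1$.

For $s\in[0,1]$, consider the time-dependent metric $g_{s,t}$ with Hamiltonian
\[
(1-s)\Ham_1+\tfrac s2\Ham\quad(0\le t<1),\qquad (1-s)\Ham_2+\tfrac s2\Ham\quad(1\le t\le2),
\]
and its energy $E_s(c)=\int_0^2g_{s,t}(c',c')\,dt$. The critical points of $E_s$ with fixed ends are the projections of the continuous trajectories of this Hamiltonian. By commutativity, its flow from time $0$ to time $2$ equals $\Phi$ for every $s$.

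\emph{The cut time.} We first show that
\begin{equation}\label{triangle}
d(x,z)^2\le d_1(x,y)^2+d_2(y,z)^2\qquad\text{for all }x,y,z\in M.
\end{equation}
We may suppose that $y$ minimizes the right side. Joining minimizing geodesics from $x$ to $y$ and from $y$ to $z$ then gives a minimizer of $E_0$. If $q$ is its initial covector, then $z=\pi\Phi(q)$, and the right side equals $2\Ham_1(q)+2\Ham_2(\Phi_1q)=2\Ham(q)$. This is the squared length of an $\Ham$-geodesic from $x$ to $z$, which proves \eqref{triangle}.

Now suppose the $\Ham$-geodesic of $p$ minimizes on $[0,1]$. Put $x=\pi(p)$, $y=\pi\Phi_1(p)$ and $z=\pi\Phi(p)$. Then
\[
2\Ham(p)=d(x,z)^2\le d_1(x,y)^2+d_2(y,z)^2\le d_1(x,y)^2+2\Ham_2(p).
\]
Thus $d_1(x,y)^2\ge2\Ham_1(p)$, so the $\Ham_1$-geodesic of $p$ also minimizes on $[0,1]$. Applying this to the multiples of $p$ proves the case $k=0$.

\emph{The conjugate times.} Let $c_s$ be the critical point of $E_s$ with initial covector $p\in T_x^*M$, and let $I_s$ be the Hessian at $c_s$. In a continuous family of trivializations of $c_s^*TM$, the $I_s$ are a norm-continuous family of forms on $H_0^1([0,2],\R^{\dim M})$. Each is a compact perturbation of a coercive form. Hence the index is lower semicontinuous in $s$, and the sum of index and nullity is upper semicontinuous.

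Null vectors of $I_s$ correspond to solutions of the linearized Hamilton equations that are vertical at $t=0$ and $t=2$. So the nullity is the dimension of the kernel of $d_p(\pi\Phi|_{T_x^*M})$, which does not depend on $s$. It follows that the index does not depend on $s$ either.

The index of $I_1$ is that of the $\Ham$-geodesic of $p$ on $[0,1]$. Using fields supported in $[0,1]$, we see that the index of $I_0$ is at least that of the $\Ham_1$-geodesic of $p$ on $[0,1]$. We conclude by applying the Morse index theorem to the multiples of $p$.
\end{proof}

\subsection{Homogeneous spaces}

Let $G$ be compact and connected with a bi-invariant metric $\kappa$, and let $M=G/H$. A $G$-invariant metric on $M$ has the form $\kappa(\cdot,\Lambda\cdot)$ on the $\kappa$-orthogonal complement of $\mathfrak h$. The normal metric corresponds to $\Lambda=\Id$.

\begin{corollary}\label{homogeneous}
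Let $\tau_k$ be the cut and conjugate times of the geodesic with initial velocity $u_0\neq0$, and $\bar\tau_k$ those of the geodesic $\exp(t\Lambda u_0)H$ of the normal metric. Then
\[
\lambda_m\bar\tau_k\le\tau_k\le\lambda_M\bar\tau_k\quad\text{for all }k\ge0,
\qquad\text{and}\qquad
\inj(M,\Lambda)\ge\frac{\lambda_m}{\sqrt{\lambda_M}}\,\inj(M,\Id).
\]
\end{corollary}

\begin{proof}
The Hamiltonian $\bar\Ham$ of the normal metric is half the squared $\kappa$-norm of the momentum map $T^*M\to\g^*$. By Noether's theorem it commutes with the Hamiltonian $\Ham$ of any invariant metric. The two geodesics have the same initial covector, and $\bar\Ham/\lambda_M\le\Ham\le\bar\Ham/\lambda_m$. Two applications of Theorem~\ref{commuting} give the first assertion.

For the second, put $\mu=\Lambda u_0$. Then $|u_0|^2\ge\kappa(\mu,\mu)/\lambda_M$, so $\tau_0|u_0|\ge\lambda_m\lambda_M^{-1/2}\,\bar\tau_0\,\kappa(\mu,\mu)^{1/2}$.
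\end{proof}

\begin{proof}[Proof of part \textup{(A)}]
Put $\mu=\Lambda u_0$ and $b=\|\ad_\mu\|_{op}$. For the bi-invariant metric $\bar\tau_1=2\pi/b$. On a simply connected compact symmetric space, cut points and first conjugate points coincide \cite{Crittenden}, so also $\bar\tau_0=2\pi/b$. Corollary~\ref{homogeneous} gives the lower bound.

For the upper bound we average the test field of \cite[Corollary 3.5]{LLP} with a rotated copy. Take a plane on which $\ad_\mu=b\mathcal J$, with $\mathcal J$ a rotation by $\pi/2$, and a $\kappa$-unit vector $x$ in it. On $[0,T]$ let $v(t)=e^{2\pi t\mathcal J/T}x-x$. The vectors $v'$ and $\mathcal Jv'$ are $\kappa$-orthogonal of length $2\pi/T$, and so are their images under $\Ad_{\gamma^{-1}}$. The trace of $\Lambda$ over a plane is at most $\lambda_M+\lambda_M'$. Also $\int_0^T\omega(v,v')\,dt=2\pi b$, and likewise for $\mathcal Jv$. By \eqref{index},
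\[
I(v)+I(\mathcal Jv)\le\frac{4\pi^2(\lambda_M+\lambda_M')}{T}-4\pi b,
\]
and the right side vanishes at $T=\pi(\lambda_M+\lambda_M')/b$.
\end{proof}

\begin{example}\label{sharp}
Let $G$ be compact and simply connected, and $\mu\ne0$. Let $\Lambda$ equal $a$ on $\R\mu$ and $b$ on its orthogonal complement. The geodesic with $\Lambda u_0=\mu$ is $\exp(t\mu/a)$, and $|x|_t=|x|$ along it. The form \eqref{index} splits into a positive part on $\R\mu$ and a part independent of $a$. Comparing with $a=b$ gives $\tau_k=b\bar\tau_k$ for $k\ge1$.

If $a<b$, this gives equality in all our upper bounds for conjugate times. If $a>b$, it gives equality in all the lower bounds, including that for the cut time. Choosing $\mu$ to realize $\inj(G,\Id)$, we get equality in the bound for the injectivity radius, for any prescribed $\lambda_m\le\lambda_M$.
\end{example}

\begin{example}
On $SO(N)$ with $\kappa(u,v)=\frac12\mathrm{Tr}(uv^\top)$ we have $\bar\tau_0=\pi/\sigma$, where $\sigma$ is the largest singular value of the angular momentum matrix $\Lambda u_0$. Thus the motion of a free rigid body in $\R^N$ minimizes the action at least until time $\pi\lambda_m/\sigma$, and never beyond $\pi\lambda_M/\sigma$.
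\end{example}

\section{Noncompact groups}\label{sec:noncompact}

We first prove a criterion for conjugate points on any Lie group. In Sections~\ref{sec:nonnil} and~\ref{sec:nil} we use it to show that the conditions in part (B) are sufficient. In Section~\ref{sec:rays} we show that they are necessary. Conjugate points are unaffected by coverings, so from Section~\ref{sec:nonnil} on we take $G$ to be the adjoint group.

\subsection{A criterion for conjugate points}

The following proof combines the Riccati method of Hopf and Green \cite{Green} with reduction by an isotropic space of Jacobi fields, an idea taken from Wilking \cite{Wilking} and Lytchak \cite{Lytchak}.

\begin{theorem}\label{criterion}
Let $\gamma\colon[0,\infty)\to G$ be a geodesic of a left-invariant metric on a Lie group. Let $W\subset\g$ be isotropic and $x_1,\dots,x_r\in\g$. Let $\rho>0$ and $c\ge0$ be continuous functions with
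\[
\log\rho(t)=o(t),\qquad \liminf_{t\to\infty}\frac1t\int_0^tc(s)\,ds>0 .
\]
Suppose that for each $t$ there are $x_i(t)\in x_i+W$ and $w(t)\in W$ such that
\[
\sum_i\omega\big(x_i,x_i(t)\big)=0,\qquad |x_i(t)|_t\le\rho(t),\qquad |w(t)|_t\le1,\qquad \big|\omega(x_1,w(t))\big|\ge c(t)\rho(t).
\]
Then $\gamma$ has a conjugate point.
\end{theorem}

If $\Ad_{\gamma(t)^{-1}}$ is bounded and $\omega(x,y)\ne0$, we may take $r=1$, $x_1(t)=x$ and $W=\R y$, with $\rho$ and $c$ constant. This recovers the existence statement of \cite[Theorem 3.2]{LLP}.

\begin{proof}
Suppose $\gamma$ has no conjugate point. By \eqref{wronskian}, the fields $J_w$ with $w\in W$ lie in a space $\mathcal L$ of Jacobi fields that is Lagrangian for the Wronskian.

There are at most $\dim G$ positive times at which some nonzero field of $\mathcal L$ vanishes. Otherwise take nonzero $Y_j\in\mathcal L$ vanishing at $\dim G+1$ distinct times $t_j>0$, and let $\tilde Y_j$ equal $Y_j$ before $t_j$ and zero afterwards. These fields are linearly independent, so some nonzero combination $Y$ has $Y(0)=0$. Integration by parts and the Lagrangian property give $I(\tilde Y_i,\tilde Y_j)=-\langle Y_i(0),Y_j'(0)\rangle$ for all $i,j$. Hence $I(Y,Y)=0$, contradicting the positivity of the index form.

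For large $t$, there is therefore a symmetric operator $U(t)$ with $Y'=UY$ for all $Y\in\mathcal L$. It satisfies $U'+U^2+R(\cdot,\gamma')\gamma'=0$. Define
\[
D_x=J_x'-UJ_x,\qquad Q(x,y)=\langle D_x,J_y\rangle .
\]
Then $D_x'=-UD_x$, so $\frac{d}{dt}Q(x,x)=|D_x|^2$. For $w\in W$ we have $D_w=0$, so \eqref{wronskian} gives $Q(x,w)=-\omega(x,w)$.

Let $q=\sum_iQ(x_i,x_i)$ and $D=(\sum_i|D_{x_i}|^2)^{1/2}$, so that $q'=D^2$. Since $x_i-x_i(t)\in W$,
\[
q=\sum_iQ\big(x_i,x_i(t)\big)+\sum_i\omega\big(x_i,x_i(t)\big)=\sum_iQ\big(x_i,x_i(t)\big).
\]
Thus $|q|\le\sqrt r\,\rho D$. Moreover $c\rho\le|Q(x_1,w(t))|\le D$. Together these give
\begin{equation}\label{three}
q'\ge\frac{q^2}{r\rho^2},\qquad q'\ge\frac{c|q|}{\sqrt r},\qquad q'\ge c^2\rho^2 .
\end{equation}
If $q$ ever becomes positive, the second inequality makes it grow exponentially. But the first gives $1/q(t)\ge\int_t^{t+1}ds/(r\rho^2)=e^{-o(t)}$, a contradiction. So $q\le0$ throughout, and the second inequality makes $|q|$ decay exponentially. The third gives $\int_t^{t+1}c^2\rho^2\,ds\le|q(t)|$, so $\int_t^{t+1}c\,ds$ also decays exponentially. This contradicts the assumption on $c$.
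\end{proof}

If an orbit $\Orb$ is not focusing, then by continuity of $\tau$ some left-invariant metric has a geodesic without conjugate points whose momentum lies in $\overline\Orb\setminus\{0\}$. The algebraic conditions of part (B) pass from $\Orb$ to $\overline\Orb\setminus\{0\}$, using (F2) in case (1). To prove sufficiency, it is therefore enough to find a conjugate point on each geodesic whose momentum satisfies them.

\subsection{Momenta that are not nilpotent}\label{sec:nonnil}

\begin{proposition}\label{nonnil}
If $\mu_s$ is not conjugate to an element of $\fc$, every geodesic with momentum $\mu$ has a conjugate point.
\end{proposition}

\begin{proof}
Write $s=\mu_s$. Choose $\theta$ preserving a Cartan subalgebra that contains $s$, so that $[s,\theta s]=0$. Let $L$ be the identity component of the centralizer of $s$, which has finite index in that centralizer. By (F1), there is an Iwasawa decomposition $L=N_LA_LK_L$ with $\fa_\fl$ maximal abelian in $\fl\cap\fk^\perp$ and $\mu_n\in\fn_\fl$.

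By (F2), $\Ad_{\gamma(t)^{-1}}s$ is bounded and the map $G/L\to\g$, $gL\mapsto\Ad_gs$, is proper. Hence
\[
\gamma(t)=p(t)b(t),\qquad p(t)\in N_LA_L,
\]
with $b(t)$ in a fixed compact set.

Take $h$ generic in the positive chamber of $\fa_\fl$, and decompose $\g=\g^-\oplus\g^0\oplus\g^+$ according to the sign of $\ad_h$. Then $\g^0$ is the centralizer of $\fa_\fl$, with $s\in\g^0$ and $\fn_\fl\subset\g^+$. If $s$ were central in $\g^0$, we would have $\g^0\subset\fl$. Then $\fa_\fl$ would be maximal abelian in $\fk^\perp$, and $s$ would be conjugate into $\fc$. So there are $x,y\in\g^0$ with
\[
\omega(x,y)=B([s,x],y)\ne0 .
\]
Since $\mu\in\g^0\oplus\g^+$, we have $\omega(\g^+,\g^0\oplus\g^+)=0$. Thus $W=\g^+\oplus\R y$ is isotropic.

The group $N_LA_L$ acts trivially on $(\g^0\oplus\g^+)/\g^+$. Therefore $x(t)=\Ad_{p(t)}x$ lies in $x+\g^+$, and $y(t)=\Ad_{p(t)}y$ lies in $y+\g^+$. It follows that $\omega(x,x(t))=0$ and $\omega(x,y(t))=\omega(x,y)$. Finally $|x(t)|_t=|\Ad_{b(t)^{-1}}x|$ is bounded, and so is $|y(t)|_t$. Theorem~\ref{criterion} applies with $r=1$, constant $\rho$ and $c$, and $w(t)$ a fixed multiple of $y(t)$.
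\end{proof}

\subsection{Nilpotent momenta}\label{sec:nil}

Nilpotent orbits are not closed, so the preceding argument fails. We pass instead to a geodesic that is typical for an invariant measure.

We use the multiplicative ergodic theorem in Kaimanovich's form \cite{Kai,KM}. Let $\gamma_\xi(t)$ be a continuous $G$-valued cocycle over a continuous semiflow on a compact metric space, with an ergodic invariant probability measure. Then for almost every $\xi$ there is $a_\xi\in\fk^\perp$, of norm $\ell$ independent of $\xi$, such that
\begin{equation}\label{MET}
d\big(\gamma_\xi(t)K,e^{ta_\xi}K\big)=o(t)\qquad\text{in }G/K.
\end{equation}
We also recall that the Iwasawa projection $ne^\phi K\mapsto\phi$ from $G/K$ to $\fa$ is $1$-Lipschitz.

\begin{lemma}\label{typical}
Let $\Orb$ be a nilpotent orbit, and suppose some geodesic with momentum in $\overline\Orb\setminus\{0\}$ has no conjugate point. Then there is such a geodesic with momentum $\mu\in\fn$ and Iwasawa decomposition
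\[
\gamma(t)=p(t)k(t),\qquad p(t)=n(t)e^{\phi(t)},\qquad p(0)=\Id,
\]
having the following properties.
\begin{enumerate}
\item $\phi(t)/t$ converges to some $a\in\fa$ with $\alpha(a)\ge0$ for all positive roots $\alpha$.
\item Put $\mu(t)=\Ad_{p(t)^{-1}}\mu$. If $F\ge0$ is continuous on $\fn$ and $F(\mu)>0$, then $\frac1t\int_0^tF(\mu(s))\,ds$ has a positive limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_\xi$ be the geodesic from the identity with momentum $\xi$. Let $\mathcal X$ be the set of $\xi\in\overline\Orb$ for which $\gamma_\xi$ has no conjugate point and has the same speed as the given geodesic. It is nonempty, compact, and invariant under the semiflow $\xi\mapsto\xi(t)=\Ad_{\gamma_\xi(t)^{-1}}\xi$, over which $\gamma_\xi(t)$ is a cocycle. Choose an ergodic invariant probability measure $P$ on $\mathcal X$.

Consider also the compact space $\mathcal Y=\{(\xi,k)\in\mathcal X\times K:\Ad_k\xi\in\fn\}$. For $(\xi,k)\in\mathcal Y$, write $k\gamma_\xi(t)=n(t)e^{\phi(t)}k(t)$. This geodesic has momentum $\mu=\Ad_k\xi$, and
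\[
\Ad_{k(t)}\xi(t)=\Ad_{p(t)^{-1}}\mu\in\fn .
\]
So $(\xi,k)\mapsto(\xi(t),k(t))$ is a semiflow on $\mathcal Y$. We have $\phi'(t)=f(\xi(t),k(t))$, where $f(\xi,k)$ is the $\fa$-component of $\Ad_k\Lambda^{-1}\xi$ in $\fn\oplus\fa\oplus\fk$.

Take $\xi$ that satisfies \eqref{MET} and whose orbit equidistributes for $P$. Choose $k\in K$ with $a=\Ad_ka_\xi$ in the closed positive chamber. Since $\xi(t)$ is bounded, \eqref{MET} gives $\|\Ad_{e^{-ta}}\Ad_k\xi\|\le e^{o(t)}$. Hence $\Ad_k\xi$ has no component in $\g_\alpha$ when $\alpha(a)<0$. Its component in the centralizer of $a$ is the limit of $\Ad_{e^{-ta}}\Ad_k\xi$, so it is nilpotent. By (F1) we can change $k$, without changing $a$, so that $(\xi,k)\in\mathcal Y$. The Lipschitz property then gives $\phi(t)/t\to a$ along this orbit.

Let $\hat P$ be a weak limit of the time averages along this orbit. It is an invariant probability measure on $\mathcal Y$ that projects to $P$, and $\int f\,d\hat P=a$. By the Lipschitz property and \eqref{MET}, the Birkhoff limit $f^*$ of $f$ satisfies $\|f^*\|\le\ell=\|a\|$ almost everywhere. Since its mean is $a$, we get $f^*=a$ almost everywhere.

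By ergodic decomposition, $\hat P$-almost every point equidistributes for an invariant measure whose support contains that point. Any such point with $f^*=a$ gives the required geodesic.
\end{proof}

The algebraic input is the following statement, proved in the Appendix.

\begin{claim}\label{algebra}
Let $\mu\in\fn\setminus\{0\}$, and let $\beta$ be a root of least height with $\mu_\beta\ne0$. Suppose that the simple ideal containing $\g_\beta$ has no simple root of multiplicity one. Then there are a positive root $\nu\le\beta$, an isotropic $NA$-invariant subspace $W$, and vectors $x_1,\dots,x_r\in\g_{-\nu}$ and $w\in W$, such that $\omega(x_1,w)\neq0$ and
\[
\Ad_nx_i\in x_i+W,\qquad\sum_i\omega(x_i,\Ad_nx_i)=0\qquad\text{for all }n\in N.
\]
\end{claim}

\begin{proposition}\label{nil}
Suppose the momentum of a geodesic is nonzero and nilpotent, with zero component in every simple ideal that has a simple root of multiplicity one. Then the geodesic has a conjugate point.
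\end{proposition}

\begin{proof}
Otherwise take $\gamma$ and $\mu$ from Lemma~\ref{typical}. Claim~\ref{algebra} applies to $\mu$. Since $\beta$ has least height, $\mu(t)_\beta=e^{-\beta(\phi(t))}\mu_\beta$. Its norm has positive time average, so $\beta(a)=0$. As $a$ lies in the closed chamber and $0<\nu\le\beta$, also $\nu(a)=0$.

Choose $C$ with $|\Ad_kx|\le C\|x\|$ for all $k\in K$ and $x\in\g$. Scale $w$, and all the $x_i$ by a common factor, so that their $\|\cdot\|$-norms are at most $1/C$. Put
\[
x_i(t)=\Ad_{n(t)}x_i,\qquad w(t)=\Ad_{p(t)}w,\qquad\rho(t)=e^{\nu(\phi(t))}.
\]
Then $\log\rho=o(t)$ and $|w(t)|_t\le1$. Since $\Ad_{p(t)^{-1}}x_i(t)=\rho(t)x_i$, also $|x_i(t)|_t\le\rho(t)$. As $W$ is isotropic,
\[
\omega\big(x_1,w(t)\big)=\omega\big(x_1(t),w(t)\big)=\rho(t)\,B\big(\mu(t),[x_1,w]\big).
\]
The function $c(t)=|B(\mu(t),[x_1,w])|$ has positive time average by Lemma~\ref{typical}. Theorem~\ref{criterion} now gives a conjugate point on $\gamma$, a contradiction.
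\end{proof}

\subsection{Geodesics without conjugate points}\label{sec:rays}

We start from a model geodesic $e^{tX}e^{tV}$ for which $\ad_X$ is hyperbolic transversally to a subalgebra, and make the metric large in the transverse directions. The role of imaginary eigenvalues in constant-coefficient problems of this kind is studied in \cite{ARS}. We then find an asymptotic geodesic with momentum in the prescribed orbit.

\begin{proposition}\label{rays}
Suppose that one of the following holds.
\begin{enumerate}
\item[(I)] $\mu_s$ is conjugate to a nonzero element of $\fc$.
\item[(II)] $\mu$ is conjugate to an element of $\fn$ with nonzero component in $\g_\alpha$, for a simple root $\alpha$ of multiplicity one.
\end{enumerate}
Then for some left-invariant metric, the geodesic from the identity with momentum $\mu$ has no conjugate point.
\end{proposition}

\begin{proof}
Pulling back the metric by an inner automorphism shows that the conclusion depends only on the orbit of $\mu$, so we may conjugate $\mu$ freely.

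\textbf{Step 1: the model.} In each case we choose a parabolic subalgebra $\fl\oplus\fu$, with Levi factor $\fl$ and nilradical $\fu$, and write $\mu=\mu_0+\xi_0$ with $\mu_0\in\fl$ and $\xi_0\in\fu$. We also choose $X\in\fl$, $V\in\fl\cap\fk$, and an $\ad_V$-invariant inner product on $\fl$, with the following properties.
\begin{enumerate}
\item[(a)] $[X,\mu_0]=0$, and $\langle X+V,\cdot\rangle=B(\mu_0,\cdot)$ on $\fl$.
\item[(b)] The eigenvalues of $\ad_X$ have positive real part on $\fu$ and negative real part on $\theta\fu$.
\item[(c)] There are $\varepsilon>0$ and an operator $S$ with $S^2=0$ such that every compactly supported $\fl$-valued function $y$ satisfies
\begin{equation}\label{coercive}
I_0(y):=\int|z|^2-B(\mu_0,[y,z])\,dt\ \ge\ \varepsilon\int|y'-Sy|^2\,dt,\qquad z:=y'+[X,y].
\end{equation}
\end{enumerate}

In case (I), take $\mu_0=\mu_s\in\fc$, $\fl=\g_0$ and $V=0$. Choose $X\in\fc$ near $-\theta\mu_0$, so that $B(\mu_0,X)>0$, and with regular $\fa$-component. Use this component to define the positive roots, and put $\fu=\fn$. By (F1) we may assume $\xi_0=\mu_n\in\fu$. Since $B(\mu_0,X)>0$, some inner product on $\fl$ satisfies (a). Both $X$ and $\mu_0$ are central in $\fl$, so (c) holds with $S=0$.

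In case (II), take $\fl=\g_{-\alpha}\oplus\g_0\oplus\g_\alpha$, and let $\fu$ be the sum of the remaining positive root spaces. After conjugating by $A$, the elements $E=\mu_0=\mu_\alpha$, $F=-\theta E$ and $Z=[E,F]$ form an $\mathfrak{sl}_2$-triple. The algebra $\fk_0$ acts by skew operators on the lines $\g_{\pm\alpha}$, hence trivially. So $\fl$ is the direct sum of the ideals $\mathfrak{sl}_2$ and $\fr=\fk_0\oplus\ker\alpha$. Choose $h\in\ker\alpha$ positive on the other simple roots, and put
\[
X=E+h,\qquad V=F-E,\qquad\sigma=\|E\|^2=\tfrac12\|Z\|^2 .
\]
Define the inner product by
\[
|x+x'|^2=\|x\|^2+\big\|x'-\sigma^{-1}(x,V)h\big\|^2,\qquad x\in\mathfrak{sl}_2,\ x'\in\fr .
\]
It is $\ad_V$-invariant, and $\langle F+h,x+x'\rangle=(F,x)=B(E,x+x')$. Thus (a) holds, and (b) holds because $E$ is nilpotent and commutes with $h$. For $y=aF+bZ+cE+y_\fr$ we have
\[
z=a'F+(b'+a)Z+(c'-2b)E+y_\fr',\qquad B(E,[y,z])=2\sigma(ab'+a^2-a'b).
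\]
Integrating by parts,
\[
I_0(y)=\int\sigma\big(a'^2+2b'^2+(c'-2b)^2\big)+\big\|y_\fr'-(a'-c'+2b)h\big\|^2\,dt .
\]
This gives (c) with $Sy=2bE$.

\textbf{Step 2: the metric.} Let $\fv=\fu\oplus\theta\fu$. Declare $\fv$ orthogonal to $\fl$, with inner product $\lambda(\cdot,\cdot)$. The resulting inertia operator commutes with $\ad_V$, and $\Lambda(X+V)=\mu_0$.

The form $I_0$ now makes sense for $\g$-valued functions. It splits along $\fl\oplus\fv$, because $[\fl,\fv]\subset\fv$ and $B(\fl,\fv)=0$. By (b), the operators $(is+\ad_X)^{-1}$ are uniformly bounded on the complexification of $\fv$ for real $s$. Plancherel's theorem gives $\int\|y\|^2+\|y'\|^2\le C\int\|z\|^2$ for $\fv$-valued $y$. Fix $\lambda$ large and set $S=0$ on $\fv$. Then \eqref{coercive} holds for all $\g$-valued $y$, after decreasing $\varepsilon$ if necessary.

\textbf{Step 3: an asymptotic geodesic.} Consider the autonomous system on $G\times\fu$
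\[
g^{-1}g'=\Lambda^{-1}\Ad_{g^{-1}}(\mu_0+\xi)-\Ad_{g^{-1}}X-V,\qquad\xi'=-[X,\xi].
\]
The point $(\Id,0)$ is an equilibrium. The linearization there is block triangular, and its block on $\fu$ is stable by (b). So the stable subspace projects onto $\fu$. By the stable manifold theorem, every small $\xi(0)\in\fu$ occurs in a solution that converges to $(\Id,0)$ at a rate $O(e^{-\delta t})$ with $\delta>0$. Conjugating $\mu$ by $e^{-tX}$ with $t$ large, we may take $\xi(0)=\xi_0$.

For this solution, $\gamma(t)=e^{tX}g(t)e^{tV}$ satisfies \eqref{geodesic}, so it is a geodesic with momentum $\mu$. For $v=\Ad_{e^{tX}}y$, formula \eqref{index} becomes
\[
I(v)=\int|\Ad_{g(t)^{-1}}z|^2-B\big(\mu_0+\xi(t),[y,z]\big)\,dt\ \ge\ I_0(y)-C\int e^{-\delta t}\big(|y|^2+|z|^2\big)\,dt .
\]
Let $y$ have compact support in $[t_0,\infty)$ with $t_0\ge0$, and put $f=y'-Sy$. Then $y(t)=\int_{t_0}^t(\Id+(t-s)S)f(s)\,ds$. By \eqref{coercive} we get $|y(t)|^2\le C(1+t)^3I_0(y)$, and also $|z|\le C(|f|+|y|)$. Hence $I(v)\ge\frac12I_0(y)$ once $t_0$ is large.

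So $\gamma$ has no conjugate point on $[t_0,\infty)$. Translating $\gamma(t_0)$ to the identity replaces $\mu$ by a conjugate, which finishes the proof.
\end{proof}

\begin{proof}[Proof of part \textup{(B)}]
Sufficiency follows from Propositions~\ref{nonnil} and~\ref{nil}. When $\mu$ is not nilpotent, the remaining assertions are case (I) of Proposition~\ref{rays}.

Let $\mu$ be nilpotent, with nonzero component $\mu'$ in a simple ideal $\g'$ that has a simple root of multiplicity one. The orbit $\Orb$ is a product of cones, so $\mu'\in\overline\Orb$. The orbit of $\mu'$ spans $\g'$, so we may assume $\mu'_\beta\ne0$ for the highest root $\beta$ of $\g'$. For $h$ in the open chamber,
\[
\mu'_\beta=\lim_{t\to\infty}e^{-t\beta(h)}\Ad_{e^{th}}\mu'\in\overline\Orb .
\]
By (F3), $\beta$ is conjugate under the Weyl group to a simple root of multiplicity one. Case (II) gives a metric for which the geodesic with momentum $\mu'_\beta$ has $\tau=\infty$. Since $\Orb$ is a cone, $\mu'_\beta$ is a limit of momenta in $\Orb$ with the same speed. Their conjugate times tend to infinity, so $\Orb$ is not focusing.

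Finally let $\g$ be split and $\mu\neq0$ nilpotent. Among all conjugates $\mu'\in\fn$ of $\mu$ and all roots $\beta$ with $\mu'_\beta\ne0$, minimize the height of $\beta$. If $\beta$ is not simple, choose a simple root $\alpha$ with $(\alpha,\beta)>0$. Then $\mu'_\alpha=0$ by minimality. A representative of the reflection in $\alpha$ therefore keeps $\mu'$ in $\fn$ and lowers the height of $\beta$, a contradiction. So $\beta$ is simple, and case (II) applies to $\mu$ itself.
\end{proof}

\section{Conclusion \& Outlook}\label{sec:outlook}

On compact homogeneous spaces, the momentum and the extreme moments of inertia control the cut time and every conjugate time. On semisimple groups, the focusing orbits are now described completely in algebraic terms.

One can ask the finer question whether a single momentum gives a conjugate point for every metric, with no bound on the time. Our results answer it for all momenta that are not nilpotent, for all focusing orbits, and for all momenta in split groups. They leave it open for the nonfocusing nilpotent orbits that fail condition (II) of Proposition~\ref{rays}, of which a given group has finitely many. It would also be interesting to classify focusing coadjoint orbits beyond the semisimple case. Theorem~\ref{criterion} remains available there, but \cite[Example 3.4]{LLP} shows that nilpotent groups are already delicate.

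\appendix
\section{Proof of Claim~\ref{algebra}}

Let $\g'$ be the simple ideal containing $\g_\beta$, and let $d$ be the height of $\beta$.

\textbf{Case 1: $\g'$ is complex.}

List the positive roots $\eta\le\beta$ as $\eta_1,\eta_2,\dots$ in order of nondecreasing height, and put $W_j=\g_0\oplus\fn\oplus\g_{-\eta_1}\oplus\dots\oplus\g_{-\eta_j}$. These spaces are $NA$-invariant, and $[\fn,W_j]\subset W_{j-1}$ for $j\ge1$. The space $W_0$ is isotropic because $B(\fn,W_0)=0$. The last space is not, because $\omega(\fa,\g_{-\beta})\ne0$.

Let $j$ be least with $W_j$ not isotropic, and put $\nu=\eta_j$ and $W=W_{j-1}$. Since $\g_{-\nu}$ is abelian, some $x\in\g_{-\nu}$ has $\omega(x,W)\ne0$. Take $x_1=x$ and $x_2=ix$. Then $[x_2,\Ad_nx_2]=-[x_1,\Ad_nx_1]$, as required.

\medskip
In the remaining cases $\g'$ is not complex. Grade $\g=\bigoplus_j\g^{(j)}$ by height, with $\g^{(0)}=\g_0$. Since $\mu$ has no components of height less than $d$,
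\begin{equation}\label{grading}
\omega\big(\g^{(i)},\g^{(j)}\big)=0\qquad\text{if }i+j>-d .
\end{equation}
So $W_*=\bigoplus_{j>-d/2}\g^{(j)}$ is isotropic and $NA$-invariant.

By (F3), the root system of $\g'$ has type $A$, $C$ or $BC$. In each type we can write the positive roots as $\epsilon_p-\epsilon_q$ with $p>q$, of height $p-q$. In rank $l$, the indices range over
\[
\{0,\dots,l\}\ \text{ for }A_l,\qquad\{-l+\tfrac12,\dots,l-\tfrac12\}\ \text{ for }C_l,\qquad\{-l,\dots,l\}\ \text{ for }BC_l,
\]
with $\epsilon_{-p}=-\epsilon_p$ in the last two types. In particular, if $d\ge2$ then $\beta=\nu+\eta$ for roots $\nu$ and $\eta$ of heights $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$. For any such pair, \eqref{pairing} gives $\omega(\g_{-\nu},\g_{-\eta})\ne0$.

\textbf{Case 2: $d$ is even.}

Choose $x_1\in\g_{-\nu}$ and $w\in\g_{-\eta}$ with $\omega(x_1,w)\ne0$. Both are $\omega$-orthogonal to $W_*$ by \eqref{grading}, and both are fixed by $N$ modulo $W_*$. So $W=W_*\oplus\R w$ and $r=1$ satisfy the claim.

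\medskip
For odd $d$ we take $W=W_*$. Let $\nu$ have height $(d+1)/2$, and let $x\in\g_{-\nu}$ and $n=\exp y$. Then $\Ad_nx\in x+W$, and \eqref{grading} gives
\begin{equation}\label{shear}
\omega(x,\Ad_nx)=\sum_{\alpha}B\big([\mu_{2\nu-\alpha},x],[y_\alpha,x]\big),
\end{equation}
where the sum runs over the simple roots $\alpha$ for which $2\nu-\alpha$ is a root.

\textbf{Case 3: $d=1$.}

Take $\nu=\beta$ and put $e=\mu_\beta$. Only $\alpha=\beta$ occurs in \eqref{shear}. By hypothesis $r=\dim\g_\beta\ge2$.

The centralizer $K_0$ of $\fa$ in $K$ acts transitively on the unit sphere of $\g_\beta$. This fact is due to Kostant, and here it follows from \eqref{bracket}. Indeed, let $e'\in\g_\beta$ be nonzero and let $y\in\g_\beta$ be orthogonal to $[\g_0,e']=\R e'+[\fk_0,e']$. Then $[\theta y,e']=0$, so $y=0$. Thus all $K_0$-orbits in the sphere are open, and the sphere is connected.

Take an orthonormal basis $x_1=\theta e/\|e\|,x_2,\dots,x_r$ of $\g_{-\beta}$. The symmetric form $(y',y)\mapsto\sum_iB([y',x_i],[y,x_i])$ on $\g_\beta$ is $K_0$-invariant, hence a multiple of the inner product. Since $[e,x_1]=-\|e\|h_\beta$, there is a constant $b$ such that
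\[
B([e,x_1],[y,x_1])=(\beta,\beta)(e,y),\qquad\sum_{i\ge2}B([e,x_i],[y,x_i])=b\,(e,y)\qquad(y\in\g_\beta).
\]
For $i\ge2$, the element $[e,x_i]\in\g_0$ is $B$-orthogonal to $\fa$, and it is nonzero by \eqref{bracket}. It therefore lies in $\fk_0$, where $B$ is negative definite. Taking $y=e$ shows that $b<0$. After multiplying $x_1$ by $\sqrt{-b/(\beta,\beta)}$, the sum of \eqref{shear} over the $x_i$ vanishes for all $n$. Finally $\omega(x_1,h_\beta)\ne0$, so we take $w=h_\beta$.

\textbf{Case 4: $d=2j+1\ge3$.}

Write $\beta=\nu+\eta$ as above, so that $\g_{-\eta}\subset W$. Take an orthonormal basis $x_1,\dots,x_r$ of $\g_{-\nu}$, ordered so that $\omega(x_1,w)\ne0$ for some $w\in\g_{-\eta}$. We must show that \eqref{shear} sums to zero over this basis, for a suitable choice of $\nu$. Since $\nu$ is not simple, a term occurs only when $\nu$ is the midpoint of two distinct roots, one of which is simple.

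In type $A$ all roots have the same length, so there are no terms.

In type $BC$, a root $2\epsilon_p$ is never such a midpoint. A root $\epsilon_p\pm\epsilon_q$ with $p>q>0$ is the midpoint only of $2\epsilon_p$ and $\pm2\epsilon_q$, neither of which is simple. So there are no terms provided $\nu$ is not of the form $\epsilon_p$. To arrange this, write $\beta=\epsilon_p-\epsilon_q$ with $p-q=2j+1$. Replacing $(p,q)$ by $(-q,-p)$ if necessary, we may assume $p\ge j+1$. If $p>j+1$, take $\nu=\epsilon_p-\epsilon_{p-j-1}$. If $p=j+1$, take $\nu=\epsilon_1-\epsilon_{-j}$.

In type $C$ we have $\g'=\mathfrak{sp}(l,l)$. The only possible term has $\alpha=2\epsilon_{1/2}$ and $2\nu-\alpha=2\epsilon_p$ with $p>\frac12$. Its sum over the basis is the value at $(\mu_{2\epsilon_p},y_\alpha)$ of a $K_0$-invariant bilinear form on $\g_{2\epsilon_p}\times\g_\alpha$. Here $\fk_0\cap\g'=\mathfrak{sp}(1)^l$, and the factor with index $\frac12$ acts trivially on $\g_{2\epsilon_p}$ and by its adjoint representation on $\g_\alpha$. The bilinear form is therefore zero. \qed

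\end{document}
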